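\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Id}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\allowdisplaybreaks[2]

\begin{document}
\title{Functions with bounded variation on Riemannian manifolds with a spectral lower bound on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
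\maketitle

\begin{abstract}
We extend the heat semigroup characterization of the variation of $\sL^1$-functions, proved by G\"uneysu and Pallara under a Kato condition, to complete $m$-manifolds on which the operator $-\gamma\Delta+\Ric$ is bounded from below. We determine the exact range of $\gamma$ for which this extension holds: it is $\gamma<m/(m-1)$ if $2\le m\le4$, and $\gamma\le4/(m-1)$ if $m\ge5$.
\end{abstract}

\section{Introduction}

Functions with bounded variation are the natural setting for variational problems whose solutions may jump across hypersurfaces. In the Euclidean $\IR^m$, De Giorgi \cite{giorgi} measured the variation of an integrable function by first smoothing it with the heat flow, and he showed that this agrees with the distributional definition:
\begin{equation}\label{DG}
\Var(f)=\lim_{t\to0+}\int|\nabla \mathrm e^{t\Delta}f|\qquad\text{for all }f\in\sL^1 .
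\end{equation}
Both sides make sense on a complete Riemannian manifold $M$, and one would like to know how much control on the curvature the equality requires. The weakest sufficient condition that we know of in the literature is due to G\"uneysu and Pallara \cite{GP}, who assume that the negative part of the Ricci curvature belongs to the Kato class.

Let $\rho(x)$ be the smallest eigenvalue of the Ricci tensor at $x$. Our main result, Theorem \ref{main}, can be summarized as follows.

\smallskip
\emph{Let $m\ge2$ and $\gamma\ge0$. Formula \eqref{DG} holds on every complete $m$-manifold on which $-\gamma\Delta+\rho$ is bounded from below, if and only if}
\[
\gamma<\frac m{m-1}\quad(m=2,3,4),\qquad\qquad \gamma\le\frac4{m-1}\quad(m\ge5).
\]

Kato potentials are form bounded with arbitrarily small relative bound. So the hypothesis of \cite{GP} makes $-\gamma\Delta+\rho$ bounded from below for \emph{every} $\gamma>0$, whereas we need this for one explicit value only. The theorem covers curvature of Hardy type and of the critical class $\sL^{m/2}$, and it allows the positive part of $\rho$ to compensate for the negative part. Nothing is assumed about volumes or the heat kernel.

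The proof in \cite{GP} bounds the heat semigroup on $1$-forms in $\sL^\infty$ by a Feynman--Kac formula. A form bound does not provide such an estimate, so we work with functions only. We apply the integrated Bochner formula to powers of a positive function, and obtain weighted Hessian estimates and a bound for the Fisher information of the heat flow. Truncated gradients of the resolvent then relate these $\sL^2$-type quantities to the perimeter.

Section \ref{gen} contains the notation and three reductions that need no curvature assumption. In Section \ref{haup} we state the main theorem, compare it with earlier work, and prove its positive part. Section \ref{counter} gives the counterexamples. An appendix lists the facts on warped products that we use.

\section{Setting and preliminary facts on the variation}\label{gen}

Let $M$ be a smooth, connected, geodesically complete Riemannian manifold without boundary, of dimension $m\ge2$. Integrals refer to the volume measure, and $|E|$ is the volume of $E$. We write $\Delta=\dv\nabla$, $P_t=\mathrm e^{t\Delta}$ and
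\[
R=(1-\Delta)^{-1}=\int_0^\infty \mathrm e^{-t}P_t\Id t .
\]
The semigroup in \cite{GP} is $P_{t/2}$, which makes no difference in \eqref{DG}. Elements of $\sL^1(M)$ may be complex-valued, while all auxiliary functions are real.

The \emph{variation} $\Var(f)$ is the supremum of $|\int f\dv X|$ over all smooth compactly supported complex vector fields with $|X|\le1$. We use the following facts from \cite[Section 2]{GP}.
\begin{itemize}
\item $\Var$ is lower semicontinuous on $\sL^1(M)$, and $\Var(f)=\|\nabla f\|_1$ if $f$ is smooth or in $\sW^{1,1}(M)$. If $\Var(f)$ is finite, it is the total mass of a measure $|\mathrm Df|$.
\item $\BV(M)=\{f\in\sL^1(M):\Var(f)<\infty\}$ is a Banach space with the norm $\|f\|_{\BV}=\|f\|_1+\Var(f)$.
\item For $f\in\sL^1(M)$ there are $f_n\in\sC^\infty_0(M)$ with $f_n\to f$ in $\sL^1(M)$ and $\Var(f_n)\to\Var(f)$.
\end{itemize}
A \emph{smooth set} is a nonempty bounded open set $E$ with smooth boundary, and $\Per(E)=\Var(1_E)$ is the area of its boundary.

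By completeness there are $\psi_n\in\sC_0^\infty(M)$ with $0\le\psi_n\le1$, $\psi_n\to1$ pointwise and $\|\nabla\psi_n\|_\infty\to0$. Hence $\int\dv X=0$ whenever $X$ and $\dv X$ are integrable; this justifies the global integrations by parts below. Moreover, $\sC_0^\infty(M)$ is dense for the graph norm in
\[
\mathrm{Dom}(\Delta)=\{w\in\sL^2(M):\Delta w\in\sL^2(M)\}\subset\sW^{1,2}(M),
\]
see \cite{str}. Let $\mathcal D$ be the space of bounded real $w\in\mathrm{Dom}(\Delta)$ for which $\Delta w$ is locally bounded. Such functions are in $\sW^{2,p}_{\rm loc}$ for all $p<\infty$, and so are $\sC^1$.

\begin{Lemma}\label{reduce}
Consider the property that for some $C,t_0>0$,
\begin{equation}\label{bdd}
\Var(P_tf)\le C\|f\|_{\BV}\qquad\text{for all }f\in\BV(M),\ 0<t\le t_0 .
\end{equation}
\emph{a)} If \eqref{bdd} holds, then \eqref{DG} holds on $M$.\\
\emph{b)} If \eqref{bdd} fails, then $\limsup_{t\to0+}\Var(P_tf)=\infty$ for some $f\in\BV(M)$.
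\end{Lemma}

\begin{proof}
a) Lower semicontinuity gives $\Var(f)\le\liminf_{t\to0+}\Var(P_tf)$. It remains to show $\limsup_{t\to0+}\Var(P_tf)\le\Var(f)$ for $f\in\BV(M)$. We have
\[
\Var((1-\psi_n)f)\le\int(1-\psi_n)\Id|\mathrm Df|+\|\nabla\psi_n\|_\infty\|f\|_1\to0,
\]
so by \eqref{bdd} we may assume that $f$ has compact support.

Take $\chi\in\sC_0^\infty(M)$ with $0\le\chi\le1$ and $\chi=1$ near $\operatorname{supp}f$. Embed a neighbourhood of $\operatorname{supp}\chi$ isometrically in a closed connected $m$-manifold $M'$, and let $w_t$ be the heat flow of $f$ on $M'$. The function $r_t=-2\nabla\chi\cdot\nabla w_t-w_t\Delta\chi$ is supported in a fixed compact set disjoint from $\operatorname{supp}f$, so it stays bounded in $\sC^1$ as $t\to0+$. Duhamel's formula on $M$ reads
\[
P_tf=\chi w_t-\int_0^tP_{t-s}r_s\Id s .
\]
With \eqref{bdd} this gives
\[
\Var(P_tf)\le\int_{M'}|\nabla w_t|+\int|\nabla\chi||w_t|+O(t).
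\]
The right side tends to $\Var(f)$, because \eqref{DG} holds on closed manifolds \cite{mira,GP}.

b) The sets $\{f:\Var(P_tf)\le n\text{ for }0<t\le1/n\}$ are closed, convex and symmetric in $\BV(M)$. If they cover $\BV(M)$, then by Baire's theorem one of them contains a ball around $0$, which is \eqref{bdd}.
\end{proof}

\begin{Lemma}\label{coarea}
If $\Var(P_11_E)\le a\Per(E)+b|E|$ for all smooth sets $E$, then $\Var(P_1f)\le2a\Var(f)+2b\|f\|_1$ for all $f\in\BV(M)$.
\end{Lemma}

\begin{proof}
For real $f\in\sC^\infty_0(M)$, write $f=\int_0^\infty(1_{\{f>s\}}-1_{\{f<-s\}})\Id s$ and use Sard's theorem and the coarea formula. For complex $f\in\sC^\infty_0(M)$, separate real and imaginary parts. The general case follows by approximation and lower semicontinuity.
\end{proof}

\begin{Lemma}\label{trunc}
Let $E$ be a smooth set, $y\in\sC^1\cap\sW^{2,2}_{\rm loc}$ and $\Lambda>0$. Then
\[
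\Big|\int_E\Delta y\Big|\le\Lambda\Per(E)+2\sqrt m\int_{E\cap\{|\nabla y|>\Lambda\}}|\nabla^2y| .
\]
\end{Lemma}

\begin{proof}
Let $Y=\min(1,\Lambda/|\nabla y|)\nabla y$. Then $|Y|\le\Lambda$ and $|\nabla Y|\le|\nabla^2y|$, and $\dv Y=\Delta y$ a.e.\ on $\{|\nabla y|\le\Lambda\}$. Apply the divergence theorem to $Y$ on $E$.
\end{proof}

\section{The heat semigroup characterization under a spectral Ricci bound}\label{haup}

\begin{Definition}
Let $\gamma,K\ge0$. We say that $M$ satisfies $(\mathrm S_{\gamma,K})$ if
\[
\int\big(\gamma|\nabla\psi|^2+\rho\,\psi^2\big)\ge-K\int\psi^2
\]
for all compactly supported Lipschitz functions $\psi$. We call $\gamma$ \emph{admissible} if
\[
\gamma<\frac m{m-1}\qquad\text{and}\qquad\gamma\le\frac4{m-1}.
\]
\end{Definition}

\begin{Theorem}\label{main}
Let $m\ge2$ and $\gamma\ge0$.\\
\emph{a)} If $\gamma$ is admissible, there is a $C=C(m,\gamma)$ such that on every complete $m$-manifold $M$ satisfying $(\mathrm S_{\gamma,K})$ one has
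\begin{equation}\label{quant}
\Var(P_tf)\le C\mathrm e^{CKt}\Var(f)\qquad\text{for all }f\in\BV(M),\ t>0,
\end{equation}
and
\[
\Var(f)=\lim_{t\to0+}\int_M|\nabla P_tf|\qquad\text{for all }f\in\sL^1(M).
\]
\emph{b)} If $\gamma$ is not admissible, there is a complete metric on $\IR^m$ which satisfies $(\mathrm S_{\gamma,K})$ for some $K$, and for which some $f\in\BV$ has $\limsup_{t\to0+}\int|\nabla P_tf|=\infty$.
\end{Theorem}

\begin{Remark}
1. On manifolds, \eqref{DG} was first proved by Miranda, Pallara, Paronetto and Preunkert \cite{mira}, for Ricci curvature bounded from below and unit balls of volume bounded from below. Carbonaro and Mauceri \cite{carbo} removed the volume condition. G\"uneysu and Pallara \cite{GP} allowed $\Ric=\mathcal R_1-\mathcal R_2$ with $\mathcal R_1,\mathcal R_2\ge0$ and $|\mathcal R_2|$ in the Kato class. In that case $\rho\ge-|\mathcal R_2|$, and $|\mathcal R_2|$ is infinitesimally form bounded \cite{G1}. So their theorem is contained in part a).

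2. Gennaioli \cite{gen} used stochastic incompleteness to disprove the formula for indicator functions of complements of bounded sets, which are not integrable in his example. Proposition \ref{ex1} rests on the same obstruction. Theorem 1.1 of \cite{gen} asserts the formula for compactly supported functions on every complete manifold. Proposition \ref{ex1} shows that this assertion needs a further hypothesis, and we do not use it.

3. Spectral Ricci bounds are studied, among other places, in \cite{CR,APX}. The constant $4/(m-1)$ is the threshold in the spectral splitting theorem of Antonelli, Pozzetta and Xu \cite{APX}; see also \cite{CMMR}. Combining Bochner's formula, a refined Kato inequality and a spectral hypothesis is a known technique, see \cite{LW}. Under a pointwise Ricci bound, the Hessian estimate in \eqref{CZ} is in \cite{GPi}, and \eqref{theta} is a resolvent version of Ledoux's inequality \cite{ledoux}. Inequality \eqref{iter} is an iterated potential estimate of the kind used by Grigor'yan and Verbitsky \cite{GV}.

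4. Part a) applies in particular when $\rho_-$ is form bounded with an admissible relative bound. For $m\ge5$, Proposition \ref{ex1} shows that this special case is optimal too. For $m\le4$ our counterexample uses positive curvature, and we do not determine the best bound for $\rho_-$ alone.
\end{Remark}

The first $\sL^p$-criterion of \cite{GP} requires $p>m/2$. It now extends to the critical exponent.

\begin{Corollary}
Let $m\ge3$, and let the heat kernel satisfy $p(t,x,x)\le Ct^{-m/2}$ for all $x$ and $0<t\le t_0$. If $\rho_-\in\sL^{m/2}(M)+\sL^\infty(M)$, then \eqref{DG} holds on $M$.
\end{Corollary}

\begin{proof}
The heat kernel bound implies $\|\psi\|_{2m/(m-2)}^2\le C'(\|\nabla\psi\|_2^2+\|\psi\|_2^2)$, see \cite[Section 2.4]{davies}. Split $\rho_-$ into a bounded function and a function of small $\sL^{m/2}$-norm. H\"older's inequality then gives $(\mathrm S_{\gamma,K})$ with $\gamma$ as small as we please.
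\end{proof}

\begin{Remark}
Here is an example outside the Kato class. Let $m\ge3$, and let $c>0$ be small. On the unit ball of $\IR^m$ take the metric $(1+c\beta(r))^{-2}\mathrm dr^2+r^2\mathrm d\theta^2$. Here $\beta\in\sC_0^\infty((\eps,1))$ satisfies $0\le\beta\le1$ and $\beta=1$ on $[2\eps,1/2]$, with $|r\beta'|$ bounded independently of $\eps$. By \eqref{ric}, $|\Ric|\le Cc/r^2$, and $\rho\le-c/r^2$ on $[2\eps,1/2]$.

Insert such balls, with $\eps\to0$, disjointly into $\IR^m$. Hardy's inequality gives $(\mathrm S_{\gamma,K})$ with $\gamma=O(c)$. The metric is bi-Lipschitz to the Euclidean one, so its heat kernel has a Gaussian lower bound. Hence, for small $t$, the value of $\int_0^tP_s\rho_-\Id s$ at the centres is at least $c'\log(\sqrt t/2\eps)$, which is unbounded.
\end{Remark}

We turn to the proof of part a). For the rest of this section $\gamma$ is admissible and $M$ satisfies $(\mathrm S_{\gamma,K})$. We write $A\lesssim B$ if $A\le C(m,\gamma)B$. The curvature assumption is used only through the following lemma.

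\begin{Lemma}\label{bochner}
For $w\in\mathcal D$ one has
\begin{equation}\label{CZ}
\|\nabla^2w\|_2^2\lesssim\|\Delta w\|_2^2+K\|\nabla w\|_2^2,\qquad
\|\nabla w\|_4^2\lesssim\|w\|_\infty\|\nabla^2w\|_2 .
\end{equation}
If moreover $w\ge0$, $\eps>0$ and $u=w+\eps$, then for $q\in\{5/4,3/2\}$,
\begin{align}
\int\big(u^{q-2}|\nabla^2w|^2+u^{q-4}|\nabla w|^4\big)&\lesssim\int u^{q-2}\big((\Delta w)^2+K|\nabla w|^2\big),\label{wCZ}\\
\int u^{-2}|\nabla w|^2\Delta w&\lesssim\int u^{-1}\big((\Delta w)^2+K|\nabla w|^2\big).\label{end}
\end{align}
\end{Lemma}

\begin{proof}
1. \emph{The basic inequality.} For $y\in\sC_0^\infty(M)$, Bochner's formula and $(\mathrm S_{\gamma,K})$ with $\psi=|\nabla y|$ give
\[
\int(\Delta y)^2\ge\int\big(|\nabla^2y|^2-\gamma\big|\nabla|\nabla y|\big|^2-K|\nabla y|^2\big).
\]
Where $\nabla y\ne0$, put $\nu=\nabla y/|\nabla y|$ and $a=\nabla^2y(\nu,\nu)$. Let $b$ be the restriction of $\nabla^2y(\nu,\cdot)$ to $\nu^\perp$, and let $T$ be the trace-free part of the restriction of $\nabla^2y$ to $\nu^\perp$. On $\{\nabla y=0\}$ the Hessian vanishes a.e., and we set $a,b,T$ equal to zero there. Then
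\[
\big|\nabla|\nabla y|\big|^2=a^2+|b|^2,\qquad
|\nabla^2y|^2=a^2+2|b|^2+|T|^2+\frac{(\Delta y-a)^2}{m-1}.
\]
Put $\kappa=\frac m{m-1}-\gamma>0$ and $B=(2-\gamma)|b|^2+|T|^2$, noting that $\gamma<2$. We obtain
\begin{equation}\label{basic}
\int(\kappa a^2+B)\le\int\Big(\frac{2a\Delta y}{m-1}+\frac{m-2}{m-1}(\Delta y)^2+K|\nabla y|^2\Big).
\end{equation}
Young's inequality gives the first estimate in \eqref{CZ} on $\sC_0^\infty(M)$, and by density on $\mathrm{Dom}(\Delta)$. Thus if $y_n\to y$ in the graph norm, the Hessians converge in $\sL^2$. Along a subsequence, $a$ and $B$ converge a.e.\ with an appropriate majorant. So \eqref{basic} holds on $\mathrm{Dom}(\Delta)$.

For $w\in\mathcal D$ we have
\begin{align*}
\int\psi_n^4|\nabla w|^4&=-\int w\dv\big(\psi_n^4|\nabla w|^2\nabla w\big)\\
&\lesssim\|w\|_\infty\big\|\psi_n^2|\nabla w|^2\big\|_2\big(\|\nabla^2w\|_2+\|\nabla\psi_n\|_\infty\|\nabla w\|_2\big).
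\end{align*}
Dividing and letting $n\to\infty$ proves the second estimate in \eqref{CZ}.

2. \emph{Powers of $u$.} Let $1\le q<2$ and $y=u^{q/2}$. Since $\nabla w\in\sL^4$, we have $y-\eps^{q/2}\in\mathcal D$, so \eqref{basic} applies to $y$. Put
\[
\mu=\frac1q,\qquad\beta=2\mu-1,\qquad N=\frac{|\nabla y|^2}y,\qquad Z=\frac q2u^{q/2-1}\Delta w,\qquad a_0=a-\mu N .
\]
All of $N,Z,a_0$ are in $\sL^2$, and $\Delta y=Z-\beta N$. The integrable field $N\nabla y$ has divergence $N(\Delta y+2a-N)=N(Z+2a_0)$. Therefore
\[
2\int Na_0=-\int NZ .
\]
Insert $a=a_0+\mu N$ and $\Delta y=Z-\beta N$ in \eqref{basic}, and use this identity to eliminate $Na_0$. The result is
\begin{equation}\label{key}
\int\big(\kappa a_0^2+B+c_qN^2+d_qNZ\big)\le\int\Big(\frac{2a_0Z}{m-1}+\frac{m-2}{m-1}Z^2+K|\nabla y|^2\Big),
\end{equation}
where, with $s=2-q$,
\[
c_q=\mu^2\Big(\kappa+\frac{2s-(m-2)s^2}{m-1}\Big),\qquad
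d_q=-\kappa\mu+\frac{(2m-5)\beta-2\mu}{m-1}.
\]
The bracket in $c_q$ is concave in $s$. It equals $\kappa>0$ at $s=0$, and $\frac4{m-1}-\gamma\ge0$ at $s=1$. Hence $c_q>0$ for $1<q<2$.

Whenever $c_q>0$, Young's inequality in \eqref{key} gives
\[
\int(|\nabla^2y|^2+N^2)\lesssim\int(Z^2+K|\nabla y|^2).
\]
This implies \eqref{wCZ}. For $q=1$ we have $8NZ=u^{-2}|\nabla w|^2\Delta w$, so it also implies \eqref{end} if $c_1>0$.

Finally, if $c_1=0$, then $\gamma=4/(m-1)$, and admissibility forces $m\ge5$. In this case $d_1=(m-3)/(m-1)>0$. Absorbing $a_0Z$ in \eqref{key}, we get $\int NZ\lesssim\int(Z^2+K|\nabla y|^2)$, which is \eqref{end}.
\end{proof}

In the next three lemmas we assume $K\le k_0$, where $k_0=k_0(m,\gamma)\in(0,1]$ is fixed in the proof below.

\begin{Lemma}\label{fisher}
Let $g\ge0$ be bounded, of bounded support, and not a.e.\ zero. Let $V=Rg$. Then for $q\in\{5/4,3/2\}$,
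\begin{equation}\label{res}
\int\big(V^{q-2}|\nabla^2V|^2+V^{q-4}|\nabla V|^4\big)\lesssim\int g^2V^{q-2}.
\end{equation}
Moreover, if $0\le h\le g$, then
\begin{equation}\label{heat}
\Var(P_1h)^2\lesssim\|h\|_1\,Q(g),\qquad Q(g):=\Big(\int g^2V^{-3/4}\Big)^{1/2}\Big(\int g^2V^{-5/4}\Big)^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
The function $V\in\mathcal D$ is strictly positive, $\Delta V=V-g$, and $\int V\le\int g$. Put $W=V+\eps$. Testing the equation with $W^{q-1}-\eps^{q-1}$ and letting $\eps\to0$ gives
\[
(q-1)\int V^{q-2}|\nabla V|^2+\int V^q=\int gV^{q-1}\le\Big(\int g^2V^{q-2}\Big)^{1/2}\Big(\int V^q\Big)^{1/2}.
\]
So both integrals on the left are $\lesssim\int g^2V^{q-2}$. Now \eqref{res} follows from \eqref{wCZ} and Fatou's lemma. We prove \eqref{heat} in three steps.

1. \emph{The Fisher information of $V$.} By Cauchy--Schwarz, and by \eqref{res} with $q=5/4$,
\[
\int V\le\int g\le\int\frac{g^2}V\le Q(g),\qquad\int g\frac{|\nabla V|^2}{V^2}\lesssim Q(g).
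\]
Also,
\[
\eps\int\frac{|\nabla V|^2}{W^2}=\int\nabla V\cdot\nabla\frac VW=\int(g-V)\frac VW\le\int g .
\]
Write $W=\Delta V+g+\eps$ and apply \eqref{end}. This gives
\[
\int\frac{|\nabla V|^2}W=\int(\Delta V+g+\eps)\frac{|\nabla V|^2}{W^2}\le CQ(g)+CK\int\frac{|\nabla V|^2}W
\]
with $C=C(m,\gamma)$. Choose $k_0$ so that $Ck_0\le1/2$. Then
\begin{equation}\label{IV}
\int\frac{|\nabla V|^2}W\lesssim Q(g).
\end{equation}

2. \emph{The heat flow, averaged in time.} Let $w=P_th$ and $u=w+\eps$. For $t>0$ put
\[
I(t)=\int\frac{|\nabla w|^2}u,\qquad J(t)=\int\frac{(\Delta w)^2}u,\qquad
\mathcal E(t)=\int\Big(u\log\frac uW-u+W\Big).
\]
We have $w\in\mathcal D$. The semigroup is analytic on $\sL^2$ and $\sL^4$ \cite{stein}. With \eqref{CZ}, this bounds $\nabla w$ and $\Delta w$ in $\sL^2\cap\sL^4$, and $\nabla\Delta w$ and $\Delta^2w$ in $\sL^2$, locally uniformly in $t>0$. Since $u\ge\eps$, these bounds justify the differentiations and integrations by parts that follow.

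The function $\mathcal E$ is nonnegative and continuous up to $t=0$. From $x\log x-x+1\le(x-1)^2$ we get $\mathcal E(0)\le\int(h-V)^2/W\le2Q(g)$. Furthermore,
\[
\mathcal E'=-I+\int\frac{\nabla w\cdot\nabla V}W\le-\frac I2+\frac12\int u\frac{|\nabla V|^2}{W^2}.
\]
Since $\int_0^1u\Id t\le\eps+\mathrm eRh\le\mathrm eW$, it follows from \eqref{IV} that
\begin{equation}\label{avg}
\int_0^1I\Id t\lesssim Q(g).
\end{equation}

3. \emph{The heat flow at time $1$.} With $z=\Delta w/u$, integration by parts gives
\[
J=-\int\nabla w\cdot\nabla z,\qquad J'=-2\int u|\nabla z|^2,\qquad
I'=-2J+\int u^{-2}|\nabla w|^2\Delta w .
\]
The first two identities show that $J$ is nonincreasing and $J^2\le-IJ'/2$. Thus $(1/J)'\ge2/I$ as long as $J>0$. Integrating and using Cauchy--Schwarz, we find
\[
J(t)\le\frac1{2t^2}\int_0^tI\Id s .
\]
The third identity and \eqref{end} give $I'\lesssim J+I$. Hence $I(1)\le I(s)+C\int_0^1I\Id t$ for $1/2\le s\le1$. Averaging over $s$ and using \eqref{avg}, we get $I(1)\lesssim Q(g)$.

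Letting $\eps\to0$ and applying Cauchy--Schwarz once more proves \eqref{heat}.
\end{proof}

\begin{Lemma}\label{calib}
Let $E$ be a smooth set, $u=R1_E$ and $\Theta=\int_E(1-u)$. Then
\begin{align}
\|u-1_E\|_1+\|\nabla u\|_2^2+\|\nabla^2u\|_2^2+\|\nabla u\|_4^4&\lesssim\Theta\lesssim\Per(E),\label{theta}\\
\int_Eu^{-1/2}&\lesssim\Per(E)+|E|.\label{hardy}
\end{align}
\end{Lemma}

\begin{proof}
We have $0<u\le1$, $\Delta u=u-1_E$ and $\int u\le|E|$. Therefore $\|u-1_E\|_1\le2\Theta$ and $\|\nabla u\|_2^2+\|\Delta u\|_2^2=\Theta$. With \eqref{CZ} this proves the first inequality in \eqref{theta}. By Lemma \ref{trunc},
\[
\Theta=-\int_E\Delta u\le\Lambda\Per(E)+C\Lambda^{-2}\|\nabla^2u\|_2\|\nabla u\|_4^2\le\Lambda\Per(E)+C'\Lambda^{-2}\Theta .
\]
Choosing $\Lambda=\Lambda(m,\gamma)$ large proves the second.

Now put $\zeta=\sqrt u$ and $\mathcal A=\int_E\zeta^{-1}$. This integral is finite, because $u$ is continuous and positive. Inequality \eqref{res} with $q=3/2$ gives
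\[
\int\big(\zeta|\nabla^2\zeta|^2+\zeta^{-1}|\nabla\zeta|^4\big)\lesssim\mathcal A .
\]
On $E$ we have
\[
-\Delta\zeta=\frac{1-u}{2\zeta}+\frac{|\nabla\zeta|^2}\zeta\ge\frac1{2\zeta}-\frac12 .
\]
So Lemma \ref{trunc} yields
\begin{align*}
\frac{\mathcal A-|E|}2&\le\Lambda\Per(E)+C\Big(\int\zeta|\nabla^2\zeta|^2\Big)^{1/2}\Big(\Lambda^{-4}\int\zeta^{-1}|\nabla\zeta|^4\Big)^{1/2}\\
&\le\Lambda\Per(E)+C'\Lambda^{-2}\mathcal A .
\end{align*}
Again a large $\Lambda$ finishes the proof.
\end{proof}

\begin{Lemma}\label{inhom}
For $f\in\BV(M)$ and $0<t\le1$ one has
\[
\Var(P_tf)\lesssim\Var(f)+t^{-1/2}\|f\|_1 .
\]
\end{Lemma}

\begin{proof}
Dividing the metric by $t$ turns $P_t$ into $P_1$, and $(\mathrm S_{\gamma,K})$ into $(\mathrm S_{\gamma,Kt})$. So we may take $t=1$. By Lemma \ref{coarea} and \eqref{hardy}, it suffices to show
\[
\Var(P_11_E)\lesssim\int_Eu^{-1/2},\qquad u=R1_E,
\]
for smooth sets $E$. For integers $j\ge0$ put
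\[
E_j=E\cap\{4^{-j-1}<u\le4^{-j}\},\qquad H_j=2^j|E_j|,\qquad\widetilde H_j=\sum_{i\ge0}2^{-|i-j|/2}H_i .
\]
The sets $E_j$ partition $E$, only finitely many are nonempty, and $\sum_jH_j\le\int_Eu^{-1/2}$.

Fix $j$, and let $\eta(r)=\min(1,4^{j+1}r)^2$ and $g=\eta(u)1_E$. Then $g\ge1_{E_j}$. The function $\Psi(r)=\int_0^r\eta$ satisfies $r\eta(r)/3\le\Psi(r)\le r\eta(r)$. Since $\nabla u\in\sL^4$, we have $\Psi(u)\in\mathrm{Dom}(\Delta)$, and
\[
(1-\Delta)\Psi(u)=\Psi(u)-\eta(u)(u-1_E)-\eta'(u)|\nabla u|^2\le g .
\]
As $R$ preserves positivity,
\begin{equation}\label{iter}
Rg\ge\Psi(u)\ge u\,\eta(u)/3 .
\end{equation}
Consequently, for $\alpha\in\{3/4,5/4\}$,
\begin{align*}
\int g^2(Rg)^{-\alpha}&\lesssim\int_E\eta(u)^{2-\alpha}u^{-\alpha}\\
&\lesssim\sum_iH_i\,2^{(2\alpha-1)i}\min(1,2^{j-i})^{8-4\alpha}
\le2^{(2\alpha-1)j}\widetilde H_j .
\end{align*}
The last step uses $2\alpha-1\ge1/2$ for $i\le j$, and $9-6\alpha\ge1/2$ for $i>j$. Thus $Q(g)\lesssim2^j\widetilde H_j$, and \eqref{heat} gives
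\[
\Var(P_11_{E_j})\lesssim\big(|E_j|\,2^j\widetilde H_j\big)^{1/2}\le\widetilde H_j .
\]
Summing over $j$ completes the proof, since $\sum_j\widetilde H_j\lesssim\sum_jH_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
Assume first that $K\le k_0$. Let $E$ be a smooth set and $u=R1_E$. Fix a smooth $\tau:[0,1]\to[0,1]$ which is $0$ on $[0,1/3]$ and $1$ on $[2/3,1]$. Put $F=\tau(u)$ and $\Omega=\{1/3\le u\le2/3\}$.

Both $|F-1_E|$ and $1_\Omega$ are at most $3|u-1_E|$. Hence \eqref{theta} and Cauchy--Schwarz give
\[
\|F-1_E\|_1+|\Omega|+\int_\Omega|\nabla u|\lesssim\Per(E).
\]
In particular, $\Var(F)+\|1_E-F\|_{\BV}\lesssim\Per(E)$. Next, $F\in\mathrm{Dom}(\Delta)$, and
\[
\Delta F=\tau''(u)|\nabla u|^2+\tau'(u)(u-1_E).
\]
The product rule and \eqref{theta} give
\[
\|\Delta F\|_{\BV}\lesssim\Per(E)+\int_\Omega\big(1+|\nabla u|+|\nabla u|^2+|\nabla u|^3+|\nabla u||\nabla^2u|\big)\lesssim\Per(E).
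\]
Now write
\[
P_11_E=P_1(1_E-F)+F+\int_0^1P_t\Delta F\Id t .
\]
Apply Lemma \ref{inhom} to the first and last terms. Since $t^{-1/2}$ is integrable on $(0,1)$, we obtain $\Var(P_11_E)\lesssim\Per(E)$. By Lemma \ref{coarea}, $\Var(P_1f)\lesssim\Var(f)$ for all $f\in\BV(M)$.

For arbitrary $K$, rescaling gives $\Var(P_tf)\lesssim\Var(f)$ whenever $Kt\le k_0$. The semigroup property then yields \eqref{quant}, and Lemma \ref{reduce} a) yields the limit formula.
\end{proof}

\section{Optimality of the range}\label{counter}

The two propositions below prove Theorem \ref{main} b). In both we use that, by the heat equation,
\begin{equation}\label{flux}
\Big|\int\xi\,(f-P_tf)\Big|\le t\,\|\nabla\xi\|_\infty\sup_{0<s\le t}\Var(P_sf)
\end{equation}
for $f\in\sL^1(M)$ and compactly supported Lipschitz $\xi$.

\begin{Proposition}\label{ex1}
There is a complete metric on $\IR^m$ which, for each $\gamma>4/(m-1)$, satisfies $(\mathrm S_{\gamma,K})$ with some $K$, and for which $\limsup_{t\to0+}\Var(P_tf)=\infty$ for every nonzero $0\le f\in\sC_0^\infty$.
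\end{Proposition}

\begin{proof}
Take $\mathrm ds^2+\varphi(s)^2\mathrm d\theta^2$, where $\varphi(s)=s$ near $0$ and $\varphi(s)=\exp(s^3)$ for $s\ge1$. Let $k=\varphi'/\varphi$, and let $X$ be a smooth vector field equal to $\frac{m-1}2k\,\partial_s$ for $s\ge1$. There $k=3s^2$, and \eqref{ric} gives $\rho=-(m-1)(k^2+k')$. Hence
\[
\gamma(\dv X-|X|^2)+\rho\ge(m-1)\Big[\Big(\frac{\gamma(m-1)}4-1\Big)k^2-k'\Big].
\]
The right side tends to $+\infty$, so \eqref{vf} gives $(\mathrm S_{\gamma,K})$ for some $K$.

The ratio $\varphi(s)^{1-m}\int_0^s\varphi^{m-1}$ is $O(s^{-2})$ at infinity. By the criterion in the appendix, $P_t1<1$ everywhere for all $t>0$, and so $\int P_tf<\int f$. If $\Var(P_sf)$ were bounded on some interval $(0,t]$, then \eqref{flux} with $\xi=\psi_n$ would give $\int P_tf=\int f$, a contradiction.
\end{proof}

\begin{Proposition}\label{ex2}
There is a complete metric on $\IR^m$ which satisfies $(\mathrm S_{\gamma,K})$ with $\gamma=m/(m-1)$ and some $K$, hence also with every larger $\gamma$, and for which \eqref{bdd} fails.
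\end{Proposition}

\begin{proof}
We attach to $\IR^m$ infinitely many thin fingers. Each ends in a reservoir, which heat leaves through a narrow neck.

1. \emph{A finger.} Let $\sigma>0$ be small and $\eps=\sigma\mathrm e^{-1/\sigma}$. Choose a smooth $\eta:[\eps,1]\to[-1,1]$ with
\[
\eta=0\ \text{ near }\eps,\qquad\eta=-1\ \text{ on }[2\eps,\sigma/2],\qquad\eta=1/2\ \text{ on }[\sigma,1].
\]
Define $S$ by $sS'/S=\eta$ and $S(\sigma)=1$. Then
\begin{equation}\label{S}
\frac\sigma{16s}\le S(s)\le\frac\sigma s\quad\text{on }[\eps,\sigma],\qquad S(s)=\sqrt{s/\sigma}\quad\text{on }[\sigma,1].
\end{equation}
Consider $\mathrm ds^2+\varphi^2\mathrm d\theta^2$ with $\varphi=\delta S^{1/(m-1)}$ on $[\eps,1]$. The parameter $\delta>0$ will be taken small depending on $\sigma$.

Continue $k=\varphi'/\varphi$ to $[1,2]$ by a smooth function, independent of $\sigma$ and $\delta$, which equals $1$ near $2$. For $s\ge2$ let $\varphi'=\Phi(\varphi)$. Here $\Phi:(0,\infty)\to(0,1]$ is a fixed smooth function with $\Phi(r)=r$ for $r\le1/2$ and $\Phi(r)=1$ for $r\ge1$. For small $\delta$ we have $\varphi(2)<1/2$, so $\varphi$ is smooth. The region $\{\varphi\ge1\}$ is the exterior of a Euclidean unit ball.

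To close the finger at $s=\eps$, fix a rotationally symmetric cap with concave warping function. We take it round near its pole, and cylindrical of radius $1$ near its boundary. Attach this cap, scaled by the factor $\varphi(\eps)$.

2. \emph{The spectral bound.} On $\{s\ge2\}$ we have $|\varphi'|\le1$, and $\varphi''/\varphi$ is bounded. So $\rho\ge-C(m)$ there.

On $\{\eps\le s\le2\}$, the difference of the two eigenvalues in \eqref{ric} is $(m-2)(k'+\varphi^{-2})$. For small $\delta$ it is nonnegative, and then $\rho=-(m-1)(k'+k^2)$. On $[\eps,1]$ take
\[
X=\frac{(m-1)\eta-1}{ms}\,\partial_s .
\]
Since $(m-1)k=\eta/s$, a direct computation, in which $\eta'$ cancels, gives
\[
\gamma(\dv X-|X|^2)+\rho=\frac{(\eta+1)(m-1-\eta)}{m(m-1)s^2}\ge0 .
\]
Extend $X$ to $[1,2]$, independently of $\sigma$ and $\delta$, so that it vanishes near $2$. By \eqref{vf}, on any region $U=\{\eps\le s\le s_0\}$ with $s_0\ge2$,
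\[
\int_U\big(\gamma|\nabla\psi|^2+\rho\psi^2\big)\ge-C(m)\int_U\psi^2-\frac1{(m-1)\eps}\int_{\{s=\eps\}}\psi^2 .
\]
On the unscaled cap, $\rho\ge0$, and $\rho>0$ near the pole. So by the Poincar\'e and trace inequalities, the integral of $|\nabla\psi|^2+\rho\psi^2$ over it is at least $c_0>0$ times the boundary integral of $\psi^2$. After scaling, $c_0$ becomes $c_0/\varphi(\eps)$. For small $\delta$ this exceeds $1/((m-1)\eps)$, and so it absorbs the boundary term above.

Now replace unit balls of $\IR^m$, at mutual distance at least $2$, by fingers with $\sigma=\sigma_n\to0$. The resulting metric is complete and satisfies $(\mathrm S_{\gamma,K})$ with $K=C(m)$.

3. \emph{Failure of \eqref{bdd}.} In one finger, let $E$ be the union of the cap and $\{s<\sigma\}$, and let $f=1_E$. Put
\[
\omega=\Per(E)=\delta^{m-1}|\mathbb S^{m-1}|,\qquad r=\sigma^{1/3},\qquad t=r^2 .
\]
By \eqref{S},
\[
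\frac1{16}\le\int_\eps^\sigma S\le1,\qquad\int_\sigma^rS\ge\frac12,\qquad\int_\eps^r\frac1S\le10t .
\]
The cap has volume $O(\delta^m)$ for fixed $\sigma$, so $\|f\|_{\BV}\le3\omega$ for small $\delta$.

Let $w=(1-t\Delta)^{-1}f$, and let $\bar w(s)$ be its mean over the sphere at $s$. The spectral theorem and Jensen's inequality give
\begin{align*}
\int_E(1-P_tf)&\ge\int_E(1-w)=t\|\nabla w\|_2^2+\|w-f\|_2^2\\
&\ge\omega\int_\eps^r\big(t\,\bar w'^2+(\bar w-f)^2\big)S\Id s .
\end{align*}
Either $\bar w\le2/3$ on all of $[\eps,\sigma]$, or $\bar w\ge1/3$ on all of $[\sigma,r]$, or $\bar w$ oscillates by at least $1/3$ on $[\eps,r]$. In each case the last integral is at least $c:=1/144$.

Fix $\lambda\in(0,1)$ with $\frac23\lambda^{3/2}\le c/2$, and let $\sigma$ be so small that $\sigma\le\lambda r/2$. Let $\xi$ equal $1$ on $E$, decrease linearly to $0$ on $\{\sigma\le s\le\lambda r\}$, and vanish elsewhere. The latter region has volume at most $c\omega/2$. Since $0\le P_tf\le1$, we get $\int\xi(f-P_tf)\ge c\omega/2$. Also $|\nabla\xi|\le2/(\lambda r)$. So \eqref{flux} gives
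\[
\sup_{0<s\le r^2}\Var(P_sf)\ge\frac{c\lambda\omega}{4r}\ge\frac{c\lambda}{12r}\,\|f\|_{\BV}.
\]
As $r\to0$ along the sequence of fingers, \eqref{bdd} fails.
\end{proof}

Together with Lemma \ref{reduce} b), this completes the proof of Theorem \ref{main}.

\appendix
\section{Warped products}

Let $\mathrm d\theta^2$ be the round metric on $\mathbb S^{m-1}$. The radial and tangential eigenvalues of the Ricci tensor of $\mathrm ds^2+\varphi(s)^2\mathrm d\theta^2$ are
\begin{equation}\label{ric}
-(m-1)\frac{\varphi''}\varphi\qquad\text{and}\qquad-\frac{\varphi''}\varphi+(m-2)\frac{1-\varphi'^2}{\varphi^2}.
\end{equation}
Moreover, $\dv(x(s)\partial_s)=x'+(m-1)x\varphi'/\varphi$.

Let $U$ be a smooth domain in any Riemannian manifold, with outer normal $\mathbf n$. Let $X$ be a smooth vector field and $\psi$ a compactly supported Lipschitz function. Expanding $|\nabla\psi+\psi X|^2\ge0$ gives
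\begin{equation}\label{vf}
\int_U|\nabla\psi|^2\ge\int_U(\dv X-|X|^2)\psi^2-\int_{\partial U}(X\cdot\mathbf n)\,\psi^2 .
\end{equation}

Finally, suppose that the warped metric is a smooth complete metric on $\IR^m$ with
\[
\int_1^\infty\varphi(s)^{1-m}\int_0^s\varphi(r)^{m-1}\Id r\Id s<\infty .
\]
Then it is stochastically incomplete, and $P_t1(x)<1$ for all $t>0$ and all $x$; see \cite[Proposition 3.2 and Theorem 6.2]{grig}.

\end{document}
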